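\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\tkd}{\mathfrak t}
\newcommand{\calU}{\mathcal U}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Integral Koszul property for Hopf operads generated by a single element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
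\maketitle

\begin{abstract}
The components of the Hopf operad $\Pois^k_d$ are dual to the generalized Orlik--Solomon algebras, which are known to be Koszul in characteristic zero. We construct a Koszul filtration of these algebras and prove that both the duality and the Koszul property hold over the integers. We also show that forgetting a point in the generalized Drinfeld--Kohno algebras has a free kernel. For $k=2$, $d=1$ this settles the integral conjectures of Etingof, Henriques, Kamnitzer and Rains on the Lie ring of the pure cactus group.
\end{abstract}

\tableofcontents

\section{Introduction}

A Hopf operad is an operad in cocommutative coalgebras, so the dual of each of its components is a commutative algebra. For $k\geq 1$ and $d\in\ZZ$, Khoroshkin~\cite{Kh} studied the Hopf operad $\Pois^k_d$ whose only primitive generator is a bracket of arity $k+1$ (see also~\cite{MV}). His main theorem says that, in characteristic zero, the dual of $\Pois^k_d(n)$ is the \emph{generalized Orlik--Solomon algebra} and that this algebra is Koszul. Its presentation as a graded commutative algebra makes sense over the integers:
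\[
\OS^k_d(n):=\ZZ\left[
\begin{array}{c}
\omega_S,\ S\subset\{1,\ldots,n\},\ |S|=k+1,\\
\deg\omega_S=kd-1
\end{array}
\left|
\begin{array}{c}
\omega_S\omega_T \text{ for } |S\cap T|\geq 2,\\
\sum\limits_{m\in\ZZ/(2k+1)}\omega_{i_{m-k}\ldots i_m}\,\omega_{i_m\ldots i_{m+k}}
\end{array}
\right.\right].
\]
The same is true for the enveloping algebra of the \emph{generalized Drinfeld--Kohno Lie algebra}:
\[
\calU^k_d(n):=\ZZ\left\langle
t_I,\ I\subset\{1,\ldots,n\},\ |I|=k+1\
\left|
\begin{array}{c}
{[t_I,t_{I'}]} \text{ for } I\cap I'=\emptyset,\\
{\bigl[t_I,\sum_{s\in I}t_{sU}\bigr]} \text{ for } |U|=k,\ I\cap U=\emptyset
\end{array}
\right.\right\rangle .
\]
Here $[t,t']=tt'-(-1)^{kd}t't$. The generators $\omega_S$ and $t_I$ are symmetric in their indices for even $d$ and skew-symmetric for odd $d$. When $kd$ is even, $\tkd^k_d(n)$ denotes the Lie ring with the second presentation. In this note we remove the assumption on the characteristic and describe how these algebras grow with $n$.

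\begin{theorem*}
For all $k,n\geq1$ and $d\in\ZZ$ the following holds.
\begin{enumerate}
\item The ring $\OS^k_d(n)$ is a free abelian group and has a Koszul filtration. It is Koszul over $\ZZ$, and hence over every commutative ring (Theorem~\ref{thm::main}).
\item The Hopf operad $\Pois^k_d$ and the Hopf cooperad $\OS^k_d$ are dual over $\ZZ$ (Theorem~\ref{thm::pairing}).
\item The ring $\calU^k_d(n)$ is a free abelian group, is quadratic dual to $\OS^k_d(n)$ and is Koszul over $\ZZ$ (Corollary~\ref{cor::U}).
\item The kernel of $\calU^k_d(n+1)\to\calU^k_d(n)$ is a free $\calU^k_d(n+1)$-module. For even $kd$ the kernel of $\tkd^k_d(n+1)\to\tkd^k_d(n)$ is a free Lie ring (Theorem~\ref{thm::kernel}).
\end{enumerate}
\end{theorem*}

The case $k=1$ belongs to the classical theory of the braid arrangement (\cite{FR},\cite{SY}). For $k=2$, $d=1$ the ring $\OS^2_1(n)$ is the cohomology of $\overline{\mathcal M}_{0,n+1}(\mathbb R)$ modulo $2$-torsion (\cite{EHKR},\cite{Rains}). In this case the Koszul property over $\ZZ$, the freeness in item~3 and the whole of item~4 were conjectured by Etingof, Henriques, Kamnitzer and Rains~\cite[\S3]{EHKR}. Khoroshkin and Willwacher~\cite[\S1.7]{KW} proved the Koszul property and item~4 over $\QQ$. They state the freeness of $\tkd^2_1(n)$ as a module over $\ZZ[\frac12]$ and leave the question over $\ZZ$ open. We return to these conjectures in Section~\S\ref{sec::cactus}. For $k\geq3$ the closest earlier result is the theorem of~\cite{Kh}.

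The arguments of~\cite{KW} and~\cite{Kh} use graph complexes and Maschke's theorem, so they need characteristic zero. Our proof is independent of them and takes place inside the ring $\OS^k_d(n)$. We introduce ideals $I_\sigma$, indexed by chains of equivalence relations, and filter each of them by shifted quotients $\OS/I_\tau$ from the same family. This is the method of Koszul filtrations of Conca, Trung and Valla~\cite{CTV} (see~\cite{Pi} for noncommutative algebras), and the new ingredient is the family itself. To identify the subquotients we match an upper bound on ranks with a lower bound coming from the operad, a device also used in~\cite{EHKR} and~\cite{Dots}. The logical order is as follows:
\[
\begin{tikzcd}[column sep=large]
\text{ideals }I_\sigma \arrow[r,"\text{upper bound}"] & \text{linear resolutions (\S\ref{sec::resolutions})} \arrow[d] \arrow[r] & \text{free kernels (\S\ref{sec::kernel})}\\
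\text{hypertrees} \arrow[ur,"\text{lower bound}"] \arrow[r] & \Pois^k_d\simeq(\OS^k_d)^*\ \text{(\S\ref{sec::pairing})} \arrow[r] & \calU^k_d\simeq(\OS^k_d)^! \arrow[u]
\end{tikzcd}
\]
Along the way we obtain linear resolutions of all the modules $\OS/I_\sigma$. We do not decide whether $\OS^k_d(n)$ has a quadratic Gr\"obner basis.

\section{Recollections and Notations}

\subsection{Koszul property over the integers}
Our rings $A=\bigoplus_{i\geq0} A_i$ are graded by \emph{weight}, with $A_0=\ZZ$ and finitely many generators of weight $1$. Modules are graded right modules unless stated otherwise, and $N(-1)$ is $N$ with the weights raised by one. A \emph{linear resolution} of $N$ is an exact sequence
\[
\ldots\to A(-2)^{r_2}\to A(-1)^{r_1}\to A^{r_0}\to N\to0 .
\]
If $A$ and $N$ are free abelian groups, this sequence splits over $\ZZ$ and stays exact after any change of scalars. We call $A$ \emph{Koszul over $\ZZ$} if it is a free abelian group and the trivial module $\ZZ$ has a linear resolution. For Koszul algebras over a field we refer to~\cite[Chapter~2]{PP}. We will use several times that a finitely generated abelian group $G$ is free if $\dim G\otimes\kk$ is the same for all fields $\kk$.

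The next lemma is the standard argument behind Koszul filtrations~\cite{CTV}.

\begin{lemma}\label{lem::criterion}
Let $\mathcal I$ be a set of right ideals of $A$. Call a module \emph{good} if it has a finite filtration with subquotients of the form $A/I$, $I\in\mathcal I$. If $I(1)$ is good for every $I\in\mathcal I$, then every good module has a linear resolution.
\end{lemma}
\begin{proof}
Let $N$ have subquotients $A/I_1,\ldots,A/I_r$. Lifts of their generators define a surjection $A^r\to N$. By the snake lemma its kernel has a filtration with subquotients $I_1,\ldots,I_r$. So the kernel is $N'(-1)$ for a good module $N'$, and we repeat the construction with $N'$.
\end{proof}

\subsection{The cooperad of generalized Orlik--Solomon rings}
From now on $k$ and $d$ are fixed and are mostly dropped from the notation. We write $\OS(V)$ when the indices run over a finite set $V$. Thus $\omega_S\omega_T=(-1)^{kd-1}\omega_T\omega_S$, and
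\begin{gather}
\label{eq::multi}
\omega_S\omega_T=0\quad\text{if } |S\cap T|\geq2,\\
\label{eq::cyclic}
\sum_{m\in\ZZ/(2k+1)}\omega_{i_{m-k}\ldots i_m}\,\omega_{i_m\ldots i_{m+k}}=0\quad\text{for distinct } i_1,\ldots,i_{2k+1}\in V.
\end{gather}
The index $i_m$ is called the \emph{centre} of the $m$-th term. Juxtaposition of indices, as in $\omega_{vU}$, means concatenation. A set used as an index carries some fixed order, whose choice affects only a sign.

A monomial defines a hypergraph on $V$ with one edge $S$ for each factor $\omega_S$. It is a \emph{hypertree} if its vertex--edge incidence graph is a tree. All terms of a defining relation connect the same set of vertices. Therefore
\begin{equation}\label{eq::partition}
\OS(V)=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}L(B),
\end{equation}
where $\pi$ runs over set partitions of $V$ and $L(B)\subset\OS(B)$ is spanned by the connected hypergraphs on $B$.

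We need three consequences of~\eqref{eq::cyclic}. The first one is used in~\cite{Kh} to shorten cycles, and the comparison of two cyclic relations that gives the third one is also taken from there.

\begin{lemma}\label{lem::local}
\begin{enumerate}
\item[(a)] If $S\cap T\neq\emptyset$ and $a\neq b$ belong to $S\cup T$, then $\omega_S\omega_T$ lies in the ideal generated by the $\omega_R$ with $a,b\in R$.
\end{enumerate}
Let $U,U'$ be disjoint $k$-subsets of $V$, let $u\in U'$ and $v\notin U\cup U'$.
\begin{enumerate}
\item[(b)] For $r\in U$ we have $\omega_{vU}(\omega_{vU'}-\omega_{rU'})=\sum_X\omega_{vX}f_X$, where $X$ runs over the $k$-subsets of $U\cup U'$ that contain $u$.
\item[(c)] For $r\neq r'$ in $U$ we have $\omega_{vU}(\omega_{rU'}-\omega_{r'U'})=\sum_X\omega_{vX}g_X$, where $X$ runs over the two sets obtained from $U$ by replacing $r$ or $r'$ with $u$.
\end{enumerate}
Here $f_X,g_X\in\OS(U\cup U')$ have weight $1$ and do not depend on $v$.
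\end{lemma}
\begin{proof}
(a) We may assume that $|S\cap T|=1$, $a\in S\setminus T$ and $b\in T\setminus S$. Then $\pm\omega_S\omega_T$ is the term with centre $i_{k+1}$ of a relation~\eqref{eq::cyclic} with $i_1=a$ and $i_{2k+1}=b$. In every other term $a$ and $b$ lie in a common factor.

(b) Order $U$ so that it starts with $r$ and $U'$ so that it starts with $u$. Apply~\eqref{eq::cyclic} to the sequence $(U,v,U')$. Since $\omega_{U'r}=(-1)^{kd}\omega_{rU'}$, the terms with centres $v$ and $r$ add up to
\begin{equation}\label{eq::two::terms}
\omega_{Uv}\omega_{vU'}+\omega_{U'r}\omega_{Uv}=\omega_{Uv}(\omega_{vU'}-\omega_{rU'}).
\end{equation}
In any other term $v$ occurs in exactly one factor and is not its last index. So this factor also contains the successor $u$ of $v$.

(c) Let $P$ list the set $\{v\}\cup U\setminus\{r,r'\}$, starting with $v$, and let $Q$ list $U'\setminus\{u\}$. For the sequence $(u,P,r',r,Q)$, the terms of~\eqref{eq::cyclic} with centres $r'$, $r$ and $u$ are
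\[
\omega_{uPr'}\omega_{r'rQ}+\omega_{Pr'r}\omega_{rQu}+\omega_{rQu}\omega_{uPr'}.
\]
In any other term $r$ and $r'$ occur in the same factor and only there, so exchanging them multiplies the term by $(-1)^d$. Subtract $(-1)^d$ times the relation for $(u,P,r,r',Q)$. What remains is $\omega_{Pr'r}(\omega_{rQu}-\omega_{r'Qu})$ and four more terms. Each of the four is a product of $\omega_{uPr'}$ or $\omega_{uPr}$ with a generator that does not involve $v$.
\end{proof}

For a nonempty subset $X\subset V$, let $V/X$ be the set obtained by collapsing $X$ to a point $*$, and let $\bar S$ be the image of $S$ in it. The cocompositions of~\cite{Kh} are defined over $\ZZ$:

\begin{proposition}
There is a homomorphism of graded commutative rings
\[
\varphi_X:\OS(V)\to\OS(V/X)\otimes\OS(X),\qquad
\omega_S\mapsto\begin{cases}
\omega_{\bar S}\otimes1 & \text{if } |S\cap X|\leq1,\\
1\otimes\omega_S & \text{if } S\subset X,\\
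0&\text{otherwise.}
\end{cases}
\]
These maps make $\OS$ a Hopf cooperad.
\end{proposition}
\begin{proof}
If $|S\cap T|\geq2$ and neither $\omega_S$ nor $\omega_T$ goes to zero, then either $S,T\subset X$, or both sets meet $X$ at most once and $|\bar S\cap\bar T|\geq2$. So~\eqref{eq::multi} is respected.

Consider~\eqref{eq::cyclic} on an index set $Z$. If $|Z\cap X|\leq1$ or $Z\subset X$, it goes to a relation of the same kind. Suppose otherwise. A term in which both factors meet $X$ at most once goes to zero, because the images of the factors share the centre and $*$. So a term can survive only if one of its factors is indexed by $Z\cap X$. There are either no such terms or two of them. In the second case their sum has the form~\eqref{eq::two::terms} with $U\cup\{v\}=Z\cap X$, and it goes to zero. Coassociativity is clear on the generators.
\end{proof}

Hence the groups $\OS(V)^*=\mathrm{Hom}(\OS(V),\ZZ)$ form an operad. Let $\mu\in\OS(2)^*$ be the augmentation and let $\nu\in\OS(k+1)^*$ be the coefficient of $\omega_{1\ldots k+1}$. Iterated compositions of $\nu$, including the identity in arity $1$, are called \emph{$\nu$-monomials}. By induction they vanish on disconnected hypergraphs, so they lie in $L(V)^*$.

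\subsection{Generating series}
We write $f[m]$ for the coefficient of $x^m/m!$ in a power series $f$. If $B$ is a set, $f[B]$ stands for $f[|B|]$. The equations
\begin{equation}\label{eq::series}
D_0=1,\qquad C_j=\int_0^xD_{j-1},\qquad D_j=zC_j\quad(j\geq1),\qquad z=1+D_k,\qquad E=\exp\int_0^xz
\end{equation}
determine the coefficients of all these series recursively, and the coefficients are nonnegative integers. For example, $z=(1-x)^{-1}$ for $k=1$ and $z=(1-x^2)^{-1/2}$ for $k=2$. Differentiating $z(1-C_k)=1$ and $D_j=zC_j$, we get
\begin{equation}\label{eq::ode}
z'=z^2C_k'=z^2D_{k-1},\qquad D_j'=z\,(D_{j-1}+D_jD_{k-1}),\qquad E'=Ez.
\end{equation}
For a linearly ordered set $B$ one has
\begin{equation}\label{eq::C}
C_j[B]=\sum z[X_1]\cdots z[X_{j-1}].
\end{equation}
The sum is over all $u_1<\ldots<u_j$ in $B$ and all decompositions $B\setminus\{u_1,\ldots,u_j\}=X_1\sqcup\ldots\sqcup X_{j-1}$ in which every element of $X_i$ is greater than $u_i$. Indeed, for $j=1$ this says $C_1=x$. For $j>1$ the conditions force $u_1=\min B$, so $X_1$ is unrestricted and the sums satisfy the recursion $C_j'=zC_{j-1}$.

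\section{Single-generated Hopf operads over the integers}

\subsection{A family of ideals generated by linear forms}
Fix a finite set $V$. We add a symbol $0\notin V$ and set $\omega_{0U}:=0$. With this convention, parts (b) and (c) of Lemma~\ref{lem::local} hold for $v=0$ as well.

\begin{definition}
A \underline{pattern} $\sigma$ on $V$ consists of
\begin{itemize}
\item a decomposition $V=J\sqcup W$ and a linear order on $W$;
\item for each $u\in W$ an equivalence relation $\sim_u$ on $J\sqcup\{0\}$, such that $a\sim_{u'}b$ implies $a\sim_ub$ whenever $u<u'$.
\end{itemize}
The ideal $I_\sigma\subset\OS(V)$ is generated by the elements
\[
\omega_S\ \text{ with } |S\cap J|\geq2,\qquad\quad
\omega_{aU}-\omega_{bU}\ \text{ with } U\subset W,\ |U|=k,\ a\sim_{\min U}b .
\]
We put $N_\sigma:=\OS(V)/I_\sigma$. The number of classes of $\sim_u$ that do not contain $0$ is denoted by $\lambda_\sigma(u)$.
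\end{definition}

The function $\lambda_\sigma$ is nondecreasing. If $J=\emptyset$ then $N_\sigma=\OS(V)$, and if $W=\emptyset$ then $N_\sigma=\ZZ$. There are two \emph{moves} $\sigma\to\sigma'$.

\emph{Absorption.} Suppose that $c=\min W$ and $\lambda_\sigma(c)=0$. Transfer $c$ from $W$ to $J$ and make it a class by itself in all the remaining relations. The generators of $I_\sigma$ with $c\in U$ span the same group as the $\omega_{aU}$ with $a\in J$ and $c\in U$. Hence $I_{\sigma'}=I_\sigma$.

\emph{Gluing.} Suppose that $c\in W$ and $a,b\in J\sqcup\{0\}$ satisfy $a\not\sim_cb$, while $a\sim_ub$ for all $u<c$. Merge the classes of $a$ and $b$ in $\sim_c$. For a $k$-subset $U\subset W$ put $\delta_U:=\omega_{aU}-\omega_{bU}$. Then $\delta_U\in I_\sigma$ if $\min U<c$, and
\[
I_{\sigma'}=I_\sigma+(\delta_U:\ \min U=c).
\]

Every pattern with $W\neq\emptyset$ admits a move at $c=\min W$. Moreover, \emph{every pattern can be reached by moves from a pattern with $J=\emptyset$}. To see this, order $V$ so that the required set $J$ precedes the required ordered set $W$. For each element of $J$ in turn, glue all its classes and absorb it. Now all relations $\sim_u$, $u\in W$, are discrete, and we enlarge them to the required ones in increasing order of $u$.

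We divide a gluing into smaller steps. Compare $k$-subsets of $W$ lexicographically as increasing sequences, so that replacing an element by a smaller one makes a set smaller. For $\min U=c$ put
\[
I_{<U}:=I_\sigma+(\delta_X:X<U),\qquad I_{\leq U}:=I_{<U}+(\delta_U).
\]
These ideals form a chain from $I_\sigma$ to $I_{\sigma'}$. Let $\sigma_U$ be the pattern with the decomposition $(J\cup U)\sqcup(W\setminus U)$ and the induced order, in which the relation attached to $u$ is generated by
\begin{enumerate}
\item[(i)] the old relation $\sim_u$;
\item[(ii)] the pairs $(r,r')$ of elements of $U$ that are both greater than $u$;
\item[(iii)] the pairs $(a,r)$ with $r\in U$, provided that $u<c$.
\end{enumerate}
Each of these sets of pairs grows as $u$ decreases, so $\sigma_U$ is a pattern. If $U=\{u_1<\ldots<u_k\}$, then rule (ii) divides $U$ into
\[
\beta_U(u):=1+\#\{i<k:\ u_i<u\}
\]
classes. Hence $\lambda_{\sigma_U}(u)$ equals $\lambda_\sigma(u)$ for $u<c$, and it equals $\lambda_\sigma(u)+\beta_U(u)$ for $u>c$.

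Finally we define the expected rank of $N_\sigma$. Choose final segments $W_1,\ldots,W_s$ of $W$ such that each $u$ lies in exactly $\lambda_\sigma(u)$ of them. This list is unique up to its order and its empty members. Put
\begin{equation}\label{eq::h}
h(\sigma):=\sum_{\substack{W=B_0\sqcup B_1\sqcup\ldots\sqcup B_s\\ B_p\subset W_p\text{ for }p\geq1}}E[B_0]\,z[B_1]\cdots z[B_s].
\end{equation}
Empty members do not affect the sum, because $z[0]=1$.

\subsection{Linear resolutions and koszulness of $\OS^k_d(n)$}\label{sec::resolutions}

\begin{theorem}\label{thm::main}
\begin{enumerate}
\item For every pattern $\sigma$ the group $N_\sigma$ is free of rank $h(\sigma)$.
\item For every gluing and every $U$ with $\min U=c$, multiplication by $\delta_U$ is an isomorphism $N_{\sigma_U}(-1)\simeq I_{\leq U}/I_{<U}$.
\item Every module with a finite filtration whose subquotients are among the $N_\sigma$ has a linear resolution. In particular, $\OS(V)$ is Koszul over $\ZZ$.
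\end{enumerate}
\end{theorem}

The second item identifies the colon ideal $(I_{<U}:\delta_U)$ with $I_{\sigma_U}$. It means that the ideals $I_\sigma$ and $I_{\leq U}$ form a Koszul filtration in the sense of~\cite{CTV}. The theorem rests on the following three lemmas, which are proved in Appendix~\S\ref{sec::appendix}.

\begin{lemma}\label{lem::colon}
For every gluing and every $U$ with $\min U=c$ one has $\delta_U\cdot I_{\sigma_U}\subset I_{<U}$.
\end{lemma}

\begin{lemma}\label{lem::count}
For an absorption $h(\sigma)=h(\sigma')$. For a gluing $h(\sigma)=h(\sigma')+\sum_{\min U=c}h(\sigma_U)$.
\end{lemma}

\begin{lemma}\label{lem::lower}
For every field $\kk$ and every nonempty $V$, the $\nu$-monomials span a subspace of $(L(V)\otimes\kk)^*$ of dimension at least $z[|V|-1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
First, we show that the abelian group $N_\sigma$ can be generated by $h(\sigma)$ elements. We use induction on $|W|$ and, for fixed $|W|$, on $\sum_u\lambda_\sigma(u)$. The case $W=\emptyset$ is clear. Otherwise apply a move. An absorption changes neither $N_\sigma$ nor $h(\sigma)$. For a gluing, $N_\sigma$ has a filtration with subquotients $N_{\sigma'}$ and $I_{\leq U}/I_{<U}$. Lemma~\ref{lem::colon} gives surjections
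\begin{equation}\label{eq::surj}
N_{\sigma_U}(-1)\twoheadrightarrow I_{\leq U}/I_{<U},
\end{equation}
and Lemma~\ref{lem::count} completes the step.

Second, call $\sigma$ \emph{sharp} if $N_\sigma$ has rank $h(\sigma)$. By the first step $N_\sigma$ is then free. A pattern with $J=\emptyset$ is sharp. Indeed, by~\eqref{eq::partition}, Lemma~\ref{lem::lower} for $\kk=\QQ$ and the exponential formula,
\begin{equation}\label{eq::rank}
\operatorname{rk}\OS(V)\geq\sum_\pi\prod_{B\in\pi}z[|B|-1]=E[V]=h(\sigma).
\end{equation}
Absorption clearly preserves sharpness. Let $\sigma$ be sharp and let $\sigma\to\sigma'$ be a gluing. Then
\[
h(\sigma)=\operatorname{rk}N_{\sigma'}+\sum_U\operatorname{rk}(I_{\leq U}/I_{<U})\leq h(\sigma')+\sum_Uh(\sigma_U)=h(\sigma),
\]
so equality holds term by term. Thus $\sigma'$ is sharp. Also, the source of~\eqref{eq::surj} is generated by $h(\sigma_U)$ elements and the target has rank $h(\sigma_U)$, so this map is bijective. Since every pattern is reached from one with $J=\emptyset$, the first two items follow.

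Third, a sequence of moves leading to $\sigma$ gives a chain of ideals from $0$ to $I_\sigma$. By the second item all its subquotients have the form $N_\tau(-1)$. So Lemma~\ref{lem::criterion} applies to the set of all $I_\sigma$. The trivial module is $N_\sigma$ for $W=\emptyset$.
\end{proof}

Let $\chi_n(q)$ be the Hilbert series of $\OS(n)$ with respect to the weight. Equality in~\eqref{eq::rank} shows that
\begin{equation}\label{eq::L}
\chi_n(1)=E[n]\qquad\text{and}\qquad L(V)\text{ is free of rank } z[|V|-1].
\end{equation}

\begin{example}
Let $k=2$, and write $N_J$ for $N_\sigma$ when all relations $\sim_u$ are discrete. If we glue at $c=\min W$, then rules (ii) and (iii) add nothing. So the kernel of $N_J\to N_{J\cup\{c\}}$ is filtered by the modules $N_{J\cup\{c,e\}}(-1)$, one for each generator $\omega_{ace}$ with $a\in J$ and $e\in W\setminus\{c\}$. This recursion is close to the one that defines the basic triangle forests of~\cite{EHKR}. For $k\geq3$ rule (ii) acts at the very first gluing, and this is why the family has to contain differences of generators.
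\end{example}

\subsection{Perfect pairing between $\Pois^k_d$ and $\OS^k_d$}\label{sec::pairing}
We take the presentation of~\cite{Kh} as the definition of $\Pois^k_d$ over $\ZZ$. The generators are a commutative associative product $\mu$ of degree $0$ and a $(k+1)$-ary bracket $\nu$ of degree $kd-1$, with the same symmetry as $\omega_S$. The remaining relations are the operadic identities
\begin{gather}
\label{eq::Leibniz}
\nu(x_ax_b,x_U)=\nu(x_a,x_U)\,x_b+\nu(x_b,x_U)\,x_a,\\
\label{eq::Jacobi}
\sum_{I\sqcup U=\{1,\ldots,2k+1\},\ |U|=k}\sgn(I,U)^d\ \nu(\nu(x_I),x_U)=0.
\end{gather}

\begin{theorem}\label{thm::pairing}
The functionals $\mu$ and $\nu$ define an isomorphism of operads $\Pois^k_d\to(\OS^k_d)^*$ over $\ZZ$. For the resulting Hopf structure $\mu$ is group-like and $\nu$ is primitive.
\end{theorem}
\begin{proof}
Every composition of copies of $\mu$ is the augmentation, so $\mu$ is commutative and associative. Both sides of~\eqref{eq::Leibniz} take the value $1$ on $\omega_{aU}$ and $\omega_{bU}$ and vanish on the other hypergraphs. Up to a global sign,
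\begin{equation}\label{eq::weight2}
\nu(\nu(x_I),x_U)\ \text{ equals $1$ on }\omega_{sU}\omega_I\text{ for } s\in I,\text{ and vanishes on the other hypergraphs.}
\end{equation}
Hence only the terms of~\eqref{eq::Jacobi} with $I=vU$ and $I=vU'$ are nonzero on $\omega_{vU'}\omega_{vU}$. The ratio of their values is $(-1)^{k^2d}(-1)^{kd-1}=-1$. So the morphism is well defined.

By Lemma~\ref{lem::lower} and~\eqref{eq::L}, the $\nu$-monomials span $L(V)^*$ modulo every prime, and therefore they span $L(V)^*$. Their $\mu$-products over the blocks of $\pi$ span the dual of the corresponding summand of~\eqref{eq::partition}. So the morphism is surjective.

It is now enough to span $\Pois^k_d(n)$ by $E[n]$ elements. By~\eqref{eq::Leibniz} this reduces to spanning the $\nu$-monomials of arity $n$ by $z[n-1]$ of them. Order the arguments of each bracket by their least variables. If the last argument of the outer bracket is not a variable, the monomial is $\nu(\gamma_1,\ldots,\gamma_k,\nu(\gamma_{k+1},\ldots,\gamma_{2k+1}))$, and the least variables of the $\gamma_i$ increase. Identity~\eqref{eq::Jacobi} expresses it through monomials whose last argument is one of $\gamma_{k+1},\ldots,\gamma_{2k+1}$, which is shorter. Repeat this, and then treat the other arguments by induction on $n$. We are left with monomials in which the last argument of every bracket is a variable. By induction and~\eqref{eq::C}, their number for $n\geq2$ is $C_{k+1}[n]=D_k[n-1]=z[n-1]$.

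The last assertion holds because $\mu$ is the augmentation and $\nu$ is supported in weight $1$.
\end{proof}

\begin{corollary}\label{cor::U}
The ring $\calU(n)$ is quadratic dual to $\OS(n)$. It is a free abelian group with Hilbert series $1/\chi_n(-q)$, and it is Koszul over $\ZZ$. For even $kd$ the Lie ring $\tkd(n)$ is a free abelian group.
\end{corollary}
\begin{proof}
Put $A=\OS(n)$, and let $t_I\in A_1^*$ be dual to $\omega_I$. Since $A_2$ is free, $A_2^*$ is a direct summand of $A_1^*\otimes A_1^*$, and the formation of $A^!=T(A_1^*)/(A_2^*)$ commutes with change of scalars. By Theorem~\ref{thm::pairing}, $A_2^*$ is spanned by $\nu(x_I)\nu(x_{I'})$ and $\nu(\nu(x_I),x_U)$, multiplied by the unused variables. As tensors these are $\pm[t_I,t_{I'}]$ and, by~\eqref{eq::weight2}, $\pm[t_I,\sum_{s\in I}t_{sU}]$. Thus $A^!=\calU(n)$.

Over every field $\kk$ the algebra $A\otimes\kk$ is Koszul, so $\calU(n)\otimes\kk$ is Koszul with Hilbert series $1/\chi_n(-q)$. This series does not depend on $\kk$, so $\calU(n)$ is free. In each positive weight the Koszul complex $A^*\otimes\calU(n)$ is a finite complex of free groups of finite rank. It is exact over every field and hence over $\ZZ$.

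For even $kd$, the Poincar\'e--Birkhoff--Witt theorem over $\kk$ gives $\prod_i(1-q^i)^{\dim\tkd(n)_i\otimes\kk}=\chi_n(-q)$. So these dimensions do not depend on $\kk$ either.
\end{proof}

\subsection{Forgetting a point in generalized Drinfeld--Kohno algebras}\label{sec::kernel}
Sending the generators $t_I$ with $n+1\in I$ to zero defines split surjections $\calU(n+1)\to\calU(n)$ and, for even $kd$, $\tkd(n+1)\to\tkd(n)$.

\begin{theorem}\label{thm::kernel}
\begin{enumerate}
\item The kernel $K$ of $\calU(n+1)\to\calU(n)$ is a free left $\calU(n+1)$-module.
\item For even $kd$ the kernel $\mathfrak f$ of $\tkd(n+1)\to\tkd(n)$ is a free Lie ring. Thus $\tkd(n)$ is an iterated semidirect product of free Lie rings.
\end{enumerate}
In both cases the free generators are counted by the series $G(q)=1-\chi_{n+1}(-q)/\chi_n(-q)$.
\end{theorem}

Put $A=\OS(n)$ and $B=\OS(n+1)$. By~\eqref{eq::partition} we have $B=A\oplus M$ as an $A$-module, where $M$ is spanned by the monomials that involve the vertex $v=n+1$.

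\begin{lemma}\label{lem::M}
The $A$-module $M(1)$ has a linear resolution.
\end{lemma}
\begin{proof}
By~\eqref{eq::multi} and Lemma~\ref{lem::local}(b), any product $\omega_{vU}\omega_{vU'}$ lies in $\sum_X\omega_{vX}A$. So $M$ is generated over $A$ by the $\omega_{vU}$. Filter $M$ by adding these generators in lexicographic order.

Let $\tau_U$ be the pattern on $\{1,\ldots,n\}$ with $J=U$ and the natural order on the complement, in which $\sim_u$ is generated by rule (ii) alone. Relation~\eqref{eq::multi} and Lemma~\ref{lem::local}(c) with $u=\min U'$ give $\omega_{vU}I_{\tau_U}\subset\sum_{X<U}\omega_{vX}A$. So the $U$-th subquotient of $M$ is a quotient of $N_{\tau_U}(-1)$.

We have $\lambda_{\tau_U}=\beta_U$. Hence the final segments for $\tau_U$ are the whole complement of $U$ and the sets $\{u>u_i\}$ for $i<k$. By~\eqref{eq::C},
\[
\sum_Uh(\tau_U)=(EzC_k)[n]=(Ez-E)[n]=E[n+1]-E[n]=\operatorname{rk}M.
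\]
Since $N_{\tau_U}$ is free of rank $h(\tau_U)$, all the surjections above are bijective. Now apply the third item of Theorem~\ref{thm::main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::kernel}]
First we work over a field $\kk$ and compare two Koszul complexes (cf.~\cite[Chapter~2, \S5]{PP}). The Koszul resolution over $B^!$ shows that the complex
\[
\ldots\to B_i^*\otimes A^!_j\to B^*_{i-1}\otimes A^!_{j+1}\to\ldots
\]
computes $\Tor^{B^!}(\kk,A^!)$. Its differential is the action of $\sum_{v\notin S}\omega_S\otimes t_S$. The dual complex $B\otimes(A^!)^*$ is the Koszul resolution over $A$ tensored with $B$. Therefore
\[
\bigl(\Tor^{B^!}_i(\kk,A^!)_{i+j}\bigr)^*\simeq\Tor_j^A(B,\kk)_{i+j},
\]
where the outer index is the weight. By Lemma~\ref{lem::M} the right hand side vanishes for $i\geq2$. In particular $\Tor_1^{B^!}(\kk,K\otimes\kk)=\Tor_2^{B^!}(\kk,A^!)=0$, so the graded module $K\otimes\kk$ is free.

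For even $kd$, the algebra $B^!$ is free over the enveloping algebra of $\mathfrak f\otimes\kk$, and $A^!$ is induced from the trivial module of the latter. Shapiro's lemma gives $H_2(\mathfrak f\otimes\kk)=\Tor_2^{B^!}(\kk,A^!)=0$. So the positively graded Lie algebra $\mathfrak f\otimes\kk$ is free. In both cases the Hilbert series from Corollary~\ref{cor::U} show that the generators are counted by $G(q)$.

Now we return to $\ZZ$. After tensoring with any field, the groups $K/\calU(n+1)_+K$ and $\mathfrak f/[\mathfrak f,\mathfrak f]$ have Hilbert series $G(q)$. Hence they are free. Lifts of their homogeneous bases give surjections from a free module onto $K$ and from a free Lie ring onto $\mathfrak f$. In each weight these are surjections between free abelian groups of the same finite rank, so they are bijective.
\end{proof}

\begin{remark}
For odd $kd$ the generators $t_I$ are odd. Over $\ZZ$ we then claim only the associative statement, which does not depend on a convention for Lie superalgebras at the primes $2$ and $3$.
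\end{remark}

\section{Pure cactus groups and real moduli spaces}\label{sec::cactus}
Let $k=2$, $d=1$ and $n\geq2$. By~\cite[Propositions~2.3 and~3.1]{EHKR}, our $\OS^2_1(n)$, $\calU^2_1(n)$ and $\tkd^2_1(n)$ are the rings denoted there by $\Lambda_{n+1}$, $U_{n+1}$ and $L_{n+1}$. The manifold $\overline{\mathcal M}_{0,n+1}(\mathbb R)$ is aspherical, and its fundamental group is the pure cactus group $\Gamma_{n+1}$. Let $\mathcal L_{n+1}$ be the graded Lie ring of the lower central series of $\Gamma_{n+1}$, taken modulo its $2$-torsion. We use three known results:
\begin{itemize}
\item $H^{\bullet}(\Gamma_{n+1};\FF_p)\simeq\Lambda_{n+1}\otimes\FF_p$ for every odd prime $p$ (\cite[\S2]{EHKR},\cite{Rains});
\item there is a surjection of graded Lie rings $\psi:L_{n+1}\to\mathcal L_{n+1}$ (\cite[Theorem~3.9]{EHKR});
\item $\psi\otimes\QQ$ is an isomorphism (\cite[\S1.7]{KW}, where this is stated over $\ZZ[\frac12]$).
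\end{itemize}

\begin{corollary}
\begin{enumerate}
\item $U_{n+1}$ and $L_{n+1}$ are free $\ZZ$-modules, and $\Lambda_{n+1}$ and $U_{n+1}$ are Koszul over $\ZZ$.
\item The kernel of $U_{n+2}\to U_{n+1}$ is a free $U_{n+2}$-module, and the kernel of $L_{n+2}\to L_{n+1}$ is a free Lie ring.
\item The map $\psi$ is an isomorphism over $\ZZ$.
\end{enumerate}
\end{corollary}
The first item is Conjecture~3.3 of~\cite{EHKR}, together with the stronger form proposed in the remark after it. The second is the freeness predicted by their Conjecture~3.4, and the third is the expectation stated in \S1.4 of that paper.
\begin{proof}
The first two items are cases of Theorem~\ref{thm::main}, Corollary~\ref{cor::U} and Theorem~\ref{thm::kernel}. The kernel of $\psi$ is a torsion subgroup of the free abelian group $L_{n+1}$, so it is zero.
\end{proof}

The rational $K(\pi,1)$ property proved in~\cite{KW} now has an analogue at every odd prime.

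\begin{corollary}
Let $p$ be an odd prime and let $\widehat\Gamma$ be the pro-$p$ completion of $\Gamma_{n+1}$. Then $H^\bullet(\widehat\Gamma;\FF_p)\to H^\bullet(\Gamma_{n+1};\FF_p)$ is an isomorphism. In particular, $\widehat\Gamma$ has cohomological dimension $\lfloor\frac{n-1}2\rfloor$ and is torsion-free.
\end{corollary}
\begin{proof}
Put $H=H^\bullet(\widehat\Gamma;\FF_p)$ and $\Lambda=\Lambda_{n+1}\otimes\FF_p$. Positselski and Vishik~\cite{PV} proved that the cohomology algebra $H$ of a pro-$p$ group is quadratic under three conditions: $H^2$ is generated by $H^1$; the subalgebra generated by $H^1$ has no new relations in degree $3$; and the quadratic algebra defined by $H^1$ and $H^2$ is Koszul.

As for any finitely generated group, the comparison map $H\to\Lambda$ is bijective in degree $1$ and injective in degree $2$. It is surjective because $\Lambda$ is generated in degree $1$. So the first condition holds, and the quadratic algebra defined by $H^1$ and $H^2$ is $\Lambda$. The composite $\Lambda\to H\to\Lambda$ is the identity, which gives the second condition. The third one is Theorem~\ref{thm::main}. Hence $H=\Lambda$. The top degree of $\Lambda$ is $\lfloor\frac{n-1}2\rfloor$, since its Hilbert series is $\prod_{0\leq j<(n-2)/2}(1+(n-2-2j)^2q)$ by~\cite[Theorem~2.4]{EHKR}.
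\end{proof}

\appendix
\section{Combinatorial computations with hypergraphs}\label{sec::appendix}

\subsection{Computing the colon ideals}
\begin{proof}[Proof of Lemma~\ref{lem::colon}]
We multiply $\delta_U$ by each generator of $I_{\sigma_U}$.

Consider $\omega_S$ with $|S\cap(J\cup U)|\geq2$. If $|S\cap J|\geq2$ then $\omega_S\in I_\sigma$. If $|S\cap U|\geq2$ then $\delta_U\omega_S=0$. In the remaining case $S\cap J=\{j\}$ and $S$ meets $U$. Let $v\in\{a,b\}$. If $v=0$ or $v=j$ then $\omega_{vU}\omega_S=0$. Otherwise $v$ and $j$ are distinct elements of $J$, and $\omega_{vU}\omega_S\in I_\sigma$ by Lemma~\ref{lem::local}(a).

Now let $U'\subset W\setminus U$ be a $k$-subset and let $u=\min U'$. It suffices to consider the differences $\omega_{xU'}-\omega_{x'U'}$ for the generating pairs $(x,x')$ of types (i), (ii) and (iii).

(i) The difference already lies in $I_\sigma$.

(ii) Let $r,r'\in U$ be distinct and greater than $u$. Subtract the identity of Lemma~\ref{lem::local}(c) for $v=b$ from the one for $v=a$. The coefficients $g_X$ are the same in both, so
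\[
\delta_U(\omega_{rU'}-\omega_{r'U'})=\sum_X\delta_Xg_X .
\]
Each $X$ is obtained from $U$ by replacing $r$ or $r'$ with the smaller element $u$. Hence $X<U$.

(iii) Let $u<c$ and $r\in U$. The same subtraction in Lemma~\ref{lem::local}(b) gives
\[
\delta_U(\omega_{aU'}-\omega_{rU'})+\omega_{bU}\delta_{U'}=\sum_{X\ni u}\delta_Xf_X .
\]
The set $U'$ and all the sets $X$ contain $u<c$. So $\delta_{U'}$ and all the $\delta_X$ belong to $I_\sigma$.
\end{proof}

\subsection{Computing the expected ranks}
\begin{proof}[Proof of Lemma~\ref{lem::count}]
For an absorption, $c$ lies in none of the segments $W_p$, so $c\in B_0$ in every term of~\eqref{eq::h}. The equation $E'=Ez$ gives $E[B_0]=\sum E[B]z[B']$, summed over $B_0\setminus\{c\}=B\sqcup B'$. This is the sum~\eqref{eq::h} on $W\setminus\{c\}$ with one more segment, equal to the whole of $W\setminus\{c\}$. Since $\lambda_{\sigma'}=\lambda_\sigma+1$, it is $h(\sigma')$.

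For a gluing we have $\lambda_\sigma(u)<\lambda_\sigma(c)$ for all $u<c$. So one of the segments is $W_p=\{u\geq c\}$, and passing to $\sigma'$ replaces it by $\{u>c\}$. Thus $h(\sigma)-h(\sigma')$ is the sum of the terms of~\eqref{eq::h} with $c\in B_p$. In these terms $c=\min B_p$. The equation $z'=z^2C_k'$ gives
\[
z[B_p]=\sum_{B_p=X\sqcup X'\sqcup B,\ c\in B}z[X]\,z[X']\,C_k[B].
\]
Expand $C_k[B]$ by~\eqref{eq::C} and collect the terms with a given set $U=\{u_1<\ldots<u_k\}$, where necessarily $u_1=c$. We obtain the sum~\eqref{eq::h} on $W\setminus U$ in which $W_p$ is replaced by two copies of $\{u>c\}$ and by the segments $\{u>u_i\}$ for $i<k$. An element $u<c$ lies in $\lambda_\sigma(u)$ segments of the new list, and an element $u>c$ lies in $\lambda_\sigma(u)+\beta_U(u)$ of them. So this sum is $h(\sigma_U)$.
\end{proof}

\subsection{Constructing independent hypertrees}
For $k=2$ an independent family of hypertrees is given in~\cite{EHKR}. Related bases for all $k$ appear in~\cite{HW} and~\cite{Kh}. We need independence over an arbitrary field, and we prove it directly.

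\begin{proof}[Proof of Lemma~\ref{lem::lower}]
Let $\bar L(V)$ be the quotient of $L(V)\otimes\kk$ by the common kernel of all $\nu$-monomials. We have to bound its dimension from below. A composition of $\nu$-monomials is a $\nu$-monomial, so the component of $\varphi_X$ in $L(V/X)\otimes L(X)$ induces a map
\[
\rho_X:\bar L(V)\to\bar L(V/X)\otimes\bar L(X).
\]
Call $X$ a \emph{cluster} of a hypertree $H$ if the edges of $H$ contained in $X$ connect $X$. In this case every other edge meets $X$ at most once, and $\rho_X(H)=\pm H/X\otimes H|_X$. If $X$ is not a cluster then $\rho_X(H)=0$.

For a nonempty set $P$ of vertices, call a hypertree \emph{$P$-pendant} if exactly one of its edges meets $P$. This edge then contains $P$. We define series $\zeta$ and $\Delta_j$, $0\leq j\leq k$, by their coefficients:
\begin{itemize}
\item $\zeta[m]$ is the dimension of the span in $\bar L$ of all hypertrees on $m+1$ vertices;
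\item $\Delta_j[m]$ is the dimension of the span of the $P$-pendant hypertrees on $P\sqcup W$, where $|P|=k+1-j$ and $|W|=m$.
\end{itemize}
In each of these spaces we fix a basis consisting of hypertrees. Clearly $\Delta_0=1$, $\Delta_j[0]=0$ for $j\geq1$, and $\zeta\geq1+\Delta_k$, where series are compared coefficientwise. We will show that
\begin{equation}\label{eq::ineq}
\Delta_j'\geq\zeta\,(\Delta_{j-1}+\Delta_j\Delta_{k-1})\qquad\text{for }1\leq j\leq k.
\end{equation}
By~\eqref{eq::series} and~\eqref{eq::ode}, the series $z$ and $D_j$ satisfy the same conditions with equalities. Induction on $m$ then gives $\Delta_j[m]\geq D_j[m]$ and $\zeta[m]\geq z[m]$, which is the lemma.

To prove~\eqref{eq::ineq}, fix $c\in W$. We build $P$-pendant hypertrees on $P\sqcup W$ of two types, taking all the pieces $H_i$ from the fixed bases.
\begin{itemize}
\item[(I)] Choose $W=Z\sqcup R$ with $c\in Z$. Take the union of a hypertree $H_1$ on $Z$ and a $(P\cup\{c\})$-pendant hypertree $H_2$ on $P\cup\{c\}\cup R$.
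\item[(II)] Choose $P\sqcup W=Y\sqcup Z\sqcup R$ with $P\subsetneq Y$ and $c\in Z$. Let $w\in Y\setminus P$ be a vertex chosen once for each $Y$. Take the union of a $P$-pendant hypertree $H_0$ on $Y$, a hypertree $H_1$ on $Z$, and a $\{w,c\}$-pendant hypertree $H_2$ on $\{w,c\}\cup R$.
\end{itemize}
There are $(\zeta\Delta_{j-1})[m-1]$ choices of the first type and $(\zeta\Delta_j\Delta_{k-1})[m-1]$ of the second. It remains to see that the resulting elements of $\bar L(P\sqcup W)$ are linearly independent.

Call the unique edge of $H_2$ through $c$ the \emph{bridge}. When the bridge is deleted, the component of $c$ is $Z$. In type (I) the vertices of $P$ become isolated, and in type (II) they lie in the component $Y$.

Suppose that a linear relation involves terms of type (II) with nonzero coefficients. Among them choose one for which $(|Y|,|Z|)$ is lexicographically largest. Apply $\rho_Y$, and then apply $\rho_Z$ to the first tensor factor. A term $\tilde H$ of the relation survives only if both $Y$ and $Z$ are its clusters. Since $c\notin Y$, the set $Y$ is then connected without the bridge of $\tilde H$. This rules out type (I). For type (II) it gives $Y\subset\tilde Y$, hence $Y=\tilde Y$ by maximality. The bridge of $\tilde H$ now contains $w\notin Z$, so $Z\subset\tilde Z$, and $Z=\tilde Z$ by maximality. The terms with these $Y$ and $Z$ are sent to the tensors $\pm H_2\otimes H_1\otimes H_0$, which are linearly independent. This is a contradiction.

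Suppose finally that a nontrivial relation involves only type (I). Choose a term with the largest $|Z|$ and apply $\rho_Z$. Every bridge contains $P$, which is disjoint from $Z$. So a surviving term has $Z\subset\tilde Z$, and hence $Z=\tilde Z$. The terms with this $Z$ are sent to the independent tensors $\pm H_2\otimes H_1$, which is again a contradiction.
\end{proof}

\end{document}
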